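\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\dd}{{\bf d}}
\newcommand{\pr}{{\bf P}}
\newcommand{\ex}{{\bf E}}
\newcommand{\eps}{\varepsilon}

\title{Enumeration of graphs with heavy-tailed degrees\\ by splitting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of Gao and Wormald for the number of graphs with a given heavy-tailed degree sequence. Vertices are split until every degree is 1, which expresses the probability that a random pairing is simple as a telescoping product. Each factor is estimated with the basic switching of two edges. The proof covers every degree sequence allowed by the general theorem of Gao and Wormald, and reduces their relative error from $O(\sqrt\xi+1/M)$ to $O(\xi+1/M)$, where $\xi$ is their error parameter and $M$ is the total degree. It also widens two of their special cases, to (i) sequences with $\sum_i d_i^2=o(M^{8/7})$, and (ii) sequences whose tail is bounded by that of a power law with parameter $\gamma>2+1/\sqrt2\approx2.707$.
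\end{abstract}

\section{Introduction}

Let $g(\dd)$ be the number of simple graphs on $\{1,\ldots,n\}$ with degree sequence $\dd=(d_1,\ldots,d_n)$. How uneven can the degrees be if $g(\dd)$ is still to have a simple asymptotic formula? To describe what is known, put $\Delta=\max_i d_i$ and $M_k=\sum_i[d_i]_k$, where $[x]_k=x(x-1)\cdots(x-k+1)$, and abbreviate $M_1$ to $M$.

Bounded degrees were treated by Bender and Canfield~\cite{BC}, and slowly growing degrees by Bollob\'as~\cite{B}. With switchings, McKay~\cite{M85} reached $\Delta=o(M^{1/4})$, and McKay and Wormald~\cite{MW} reached $\Delta=o(M^{1/3})$. Janson~\cite{J,J2} settled the case $M_2=O(M)$. These results leave out power laws with parameter between 2 and 3, which are common in models of real networks. Gao and Wormald~\cite{GW} obtained the first formula that applies to some of these sequences. It allows $\Delta$ to be almost as large as $M^{3/5}$. Later methods, such as that of Liebenau and Wormald~\cite{LW} for degrees near their mean and the iterative construction of Kryven, Versendaal and de Vries~\cite{KVV}, address other ranges, and we know of no second proof of the theorem in~\cite{GW}.

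The proof in~\cite{GW} sorts multigraphs by the positions and multiplicities of all their loops and multiple edges. It compares the classes using two families of switchings, each moving an unbounded number of edges, and bounds the accumulated errors in two probability spaces. The sum over all classes is then evaluated using Stirling numbers and computer algebra.

The proof given here never counts loops or multiple edges. We detach one edge-end from a vertex $v$ of maximum degree and make it a new vertex $x$ of degree 1. Undoing this operation keeps a graph simple unless $x$ is within distance 2 of $v$. So its effect on the enumeration is determined by the probabilities of paths of length 1 and 2 in a random \emph{simple} graph. We estimate these, check that the proposed formula changes by nearly the same factor, and repeat until only a perfect matching remains. This yields Theorem~\ref{thm:general}, and a short comparison of error terms gives the theorem of Gao and Wormald (Theorem~\ref{thm:GW}).

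Both ingredients have been used before. Janson~\cite{J,J2} split vertices in the same way to bound the probability of simplicity from above when $M_2/M\to\infty$. He needed only that a split cannot decrease this probability, whereas we estimate the increase. Enumeration through ratios of counts for neighbouring degree sequences, found from edge probabilities, is the approach of~\cite{LW}. Estimating edge probabilities by switchings goes back to McKay~\cite{M81}. Estimates with the main term of our Lemma~\ref{lem:edge} were proved by Gao, van der Hofstad, Southwell and Stegehuis~\cite{GHSS} and by Gao and Ohapkin~\cite{GO}; see also Larkin, McKay and Tian~\cite{LMT}. We need a smaller error than the worst-case bound in~\cite{GO}. We obtain it by feeding a crude estimate back into the switching count, a device used for regular graphs by Gao~\cite{G}. None of these results is assumed in our proofs.

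\section{Main results}\label{sec:results}

Throughout, every $d_i$ is a positive integer and $M$ is even. Limits are taken as $n\to\infty$, so $M\to\infty$ as well. The constants implicit in $O(\cdot)$ are absolute, except in Theorem~\ref{thm:power} and its proof.

In the \emph{pairing model}~\cite{B}, vertex $i$ is a bin holding $d_i$ points. A \emph{pairing} is a perfect matching of the $M$ points, and the set $\Phi$ of pairings has size $M!/(2^{M/2}(M/2)!)$. Regarding the pairs as edges gives a multigraph with degree sequence $\dd$. Let $P(\dd)$ be the probability that this multigraph is simple when the pairing is uniformly random. Each simple graph comes from $\prod_i d_i!$ pairings. Hence the multigraph is uniformly distributed once it is conditioned to be simple, and
\begin{equation}\label{eq:gP}
g(\dd)=\frac{|\Phi|}{\prod_i d_i!}\,P(\dd).
\end{equation}
All our results approximate $\log P(\dd)$ by
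\[
F(\dd)=-\frac M2+\frac{M_2}{2M}+\frac34+\sum_{i<j}\log\Big(1+\frac{d_id_j}{M}\Big).
\]

We begin with two special cases that are easy to state. Put $S_k=\sum_i d_i^k$.

\begin{thm}\label{thm:M2}
If $M_2=o(M^{8/7})$, then $P(\dd)=\exp\big(F(\dd)+O(S_2^2S_3/M^4)\big)$, and the error term tends to $0$.
\end{thm}

\begin{thm}\label{thm:power}
Fix $C>0$ and $2+1/\sqrt2<\gamma<3$. Suppose that for every $t\ge1$, at most $Cnt^{1-\gamma}$ of the degrees are $t$ or more. Then
\[
P(\dd)=\exp\big(F(\dd)+O(n^{-\beta})\big),\qquad\text{where }\ \beta=\frac{2(\gamma-2)^2-1}{\gamma-1}>0.
\]
\end{thm}

The corresponding results in~\cite{GW} assume $M_2=o(M^{9/8})$ and $\gamma>1+\sqrt3\approx2.732$, respectively.

For the general result, define
\[
q(t)=q_{\dd}(t)=\frac1M\sum_{w}d_w\min\Big\{1,\frac{td_w}{M}\Big\}\quad(1\le t\le M),
\qquad
\zeta=\sum_v d_v\,q(d_v)^2.
\]
Informally, $q(t)$ measures the proportion of all points that lie in the neighbours of a vertex of degree $t$. The function $q$ is nondecreasing. Each minimum lies between $t/M$ and $td_w/M$, so
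\begin{equation}\label{eq:basic}
\frac tM\le q(t)\le\frac{tS_2}{M^2}
\qquad\text{and}\qquad
\frac1M\le\frac{S_3}{M^2}\le\zeta\le\frac{S_2^2S_3}{M^4}.
\end{equation}

\begin{thm}\label{thm:general}
There is an absolute constant $c>0$ such that, whenever $q(\Delta)\le c$,
\[
P(\dd)=\exp\big(F(\dd)+O(\zeta)\big).
\]
In particular, since $q(\Delta)^2\le\zeta$, this estimate holds if $\zeta=o(1)$.
\end{thm}

\noindent{\bf Remark.} The order of the error cannot be reduced in general. For the $d$-regular sequence with $d=o(\sqrt n)$ we have $\zeta=d^3/n$ and $F(\dd)=(1-d^2)/4+d^3/(6n)+O(d^2/n)$, while $\log P(\dd)=(1-d^2)/4-d^3/(12n)+O(d^2/n)$ by~\cite{MW}.
\medskip

We now state the theorem of Gao and Wormald. With $e_v=\max\{d_v-2,0\}$, let
\begin{align*}
U_1&=\sum_v e_v\min\Big\{\frac{[d_v]_2}{M},1\Big\},\\
U_2&=\sum_{u<v}\min\Big\{\frac{[d_u]_2[d_v]_2}{M^2},\frac{d_ud_v}{M}\Big\},\\
U_3&=\sum_{u\ne v}\sum_w\min\Big\{\frac{[d_u]_2[d_v]_2}{M^2},\frac{d_ud_v}{M}\Big\}
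      \min\Big\{\frac{[e_u]_2[d_w]_2}{M^2},1\Big\}e_w,\\
U_4&=\sum_{u\ne v}\min\Big\{\frac{[d_u]_3[d_v]_2}{M^2},\frac{[d_u]_2d_v}{M}\Big\},\\
U_5&=\sum_{u\ne v}\sum_w\min\Big\{\frac{d_u[d_v]_2}{M^2},\frac{d_v}{M}\Big\}
      \min\Big\{\frac{[e_u]_2[d_w]_2}{M^2},\frac{e_ud_w}{M}\Big\},
\end{align*}
and
\[
\xi=U_5+\frac{U_1+U_2^2+U_3}{M}+\frac{U_4M_2}{M^2}+\frac{U_2M_2^2}{M^3}
+\frac{M_2}{M^2}+\frac{M_2M_3}{M^3}+\frac{M_2^3}{M^4}.
\]

\begin{thm}\label{thm:GW}
If $\xi=o(1)$, then
\[
g(\dd)=\big(1+O(\xi+M^{-1})\big)\frac{|\Phi|}{\prod_i d_i!}
\exp\bigg(-\frac M2+\frac{M_2}{2M}-\frac{M_3}{3M^2}+\frac34+\sum_{i<j}\log\Big(1+\frac{d_id_j}{M}\Big)\bigg).
\]
\end{thm}

\noindent{\bf Remark.} This is Theorem~6 of the arXiv version of~\cite{GW}, with $\xi$ in place of $\sqrt\xi$ in the error. There $e_v$ is written as $d_v-2$. It counts the points of $v$ left after two have been used, and we read it as 0 when $d_v=1$, since otherwise $\xi$ can be negative. Also, the second minimum in $U_3$ is displayed there with $[d_v]_2$, although the proof uses $[d_w]_2$. Our argument covers either choice, because all it needs from $U_2$, $U_3$ and $U_5$ is that they are nonnegative.
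\medskip

Theorem~\ref{thm:GW} follows from Theorem~\ref{thm:general} through the next bound.

\begin{lemma}\label{lem:compare}
For every $\dd$,
\[
\zeta=O\Big(\frac{1+U_1}{M}+\frac{U_4M_2}{M^2}+\frac{M_2}{M^2}+\frac{M_2M_3}{M^3}\Big)=O(\xi+M^{-1}).
\]
\end{lemma}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:error} those of Lemma~\ref{lem:compare} and Theorem~\ref{thm:GW}. The two special cases are treated in Section~\ref{sec:applications}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

We first estimate the probability of one edge, then find the effect of one split, and finally multiply over all the splits.

\subsection{Switchings for a single edge}

We identify a graph with its set of edges. For a random graph $G$ and a set $H$ of edges with $\pr(H\subseteq G)>0$, we write $\pr_H$ and $\ex_H$ for probability and expectation conditional on $H\subseteq G$. We abbreviate $H\cup\{uw\}$ to $H+uw$.

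\begin{lemma}\label{lem:edge}
Suppose that $g(\dd)>0$ and $q(\Delta)\le\eps\le1/110$, and let $G$ be a uniformly random simple graph with degree sequence $\dd$. Let $H$ be a set of at most one edge with $\pr(H\subseteq G)>0$, and let $u,w$ be distinct vertices with $uw\notin H$. Put $a=d_u-\deg_H(u)$ and $b=d_w-\deg_H(w)$. Then
\[
\pr_H(uw\in G)=\big(1+O(\eps)\big)\frac{ab}{M+ab}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, $1\le\Delta\le\eps M$. Let $N[u]$ consist of $u$ and its neighbours in $G$, and put $D(u)=\sum_{y\in N[u]}d_y$. Write $p=\pr_H(uw\in G)$. In the first two steps we allow $H$ to have up to three edges.

\medskip\noindent\emph{Step 1: the switching.}
Consider a graph $G\supseteq H$ with degree sequence $\dd$.
\begin{itemize}
\item If $uw\in G$, there are $M$ ordered pairs $(y,z)$ with $yz\in G$. Call such a pair \emph{bad} if $yz\in H$, $y\in N[u]$ or $z\in N[w]$. For any other pair, the switching replaces $uw,yz$ by $uy,wz$.
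\item If $uw\notin G$, there are $ab$ ordered pairs $(y,z)$ with $uy,wz\in G\setminus H$. Call such a pair \emph{bad} if $z\in N[y]$. For any other pair, the inverse switching replaces $uy,wz$ by $uw,yz$.
\end{itemize}
In both operations $u,w,y,z$ are distinct, and the result is a simple graph with degree sequence $\dd$ that contains $H$. In the new graph $(y,z)$ is a pair of the other kind and is not bad, so the two operations are mutually inverse. Let $X$ and $Y$ be the numbers of bad pairs of the first and second kinds, with $X=0$ if $uw\notin G$ and $Y=0$ if $uw\in G$. Counting the switchings from both sides gives
\begin{equation}\label{eq:count}
pM-\ex_HX=(1-p)ab-\ex_HY.
\end{equation}
Moreover,
\begin{equation}\label{eq:X}
X\le2|H|+D(u)+D(w).
\end{equation}

\medskip\noindent\emph{Step 2: crude bounds.}
By the definition of $q(\Delta)$, the vertices of degree greater than $M/(10\Delta)$ have total degree at most $10\eps M$. The remaining neighbours of $u$ have total degree at most $M/10$, and $d_u\le\eps M$. Thus $D(u)\le M/10+11\eps M\le M/5$ in every graph, and likewise $D(w)\le M/5$. As $M\ge110$ and $|H|\le3$, it follows from~\eqref{eq:X} that $X\le M/2$. Hence $\ex_HX\le pM/2$, and~\eqref{eq:count} gives
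\begin{equation}\label{eq:crude}
\pr_H(uw\in G)\le\frac{2ab}{M}\qquad(|H|\le3,\ uw\notin H).
\end{equation}
Any vertex $u$ and its neighbours in $H$ contribute at most $4\Delta$ to $D(u)$. Applying~\eqref{eq:crude} to the other possible neighbours of $u$, we obtain
\begin{equation}\label{eq:D}
\ex_HD(u)\le4\Delta+\sum_y d_y\min\Big\{1,\frac{2\Delta d_y}{M}\Big\}\le6\eps M\qquad(|H|\le3).
\end{equation}

\medskip\noindent\emph{Step 3: the expected numbers of bad pairs.}
Now let $|H|\le1$. Applying~\eqref{eq:D} to $H+uw$ (if $p>0$) and using~\eqref{eq:X},
\[
\ex_HX\le p(2+12\eps M)\le14\eps pM.
\]
A pair $(y,z)$ can be counted by $Y$ only if $y,z\notin\{u,w\}$ and $uy,wz\notin H$. It must also satisfy
\[
uy\in G,\qquad z\in N[y],\qquad wz\in G,
\]
and we condition on these events in turn. The first has probability at most $2ad_y/M$ by~\eqref{eq:crude}. Conditioning on the first two replaces $H$ by $H+uy$ if $z=y$, and by $H+uy+yz$ otherwise. The new set has at most three edges and does not contain $wz$, so by~\eqref{eq:crude} the third event has conditional probability at most $2bd_z/M$. Summing over those $y$ with $\pr_H(uy\in G)>0$ and using~\eqref{eq:D},
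\[
\ex_HY\le\sum_y\frac{2ad_y}{M}\sum_z\pr_{H+uy}(z\in N[y])\frac{2bd_z}{M}
=\frac{4ab}{M^2}\sum_y d_y\,\ex_{H+uy}D(y)\le24\eps ab.
\]
By~\eqref{eq:count}, $p(M+ab)=ab+\ex_HX-\ex_HY$. Therefore
\[
(1-24\eps)ab\le p(M+ab)\le\frac{ab}{1-14\eps}.\qedhere
\]
\end{proof}

\subsection{Splitting a vertex}

Suppose that $\Delta\ge2$, and let $v$ be a vertex of degree $\Delta=k+1$. To \emph{split} $v$, move one of its points into a new bin $x$. The resulting sequence $\dd'$ has $d'_v=k$ and $d'_x=1$, and agrees with $\dd$ elsewhere. Neither $M$ nor $\Phi$ changes.

Note that $q(t)$ is the average, over the $M$ points, of $\min\{1,ts/M\}$, where $s$ is the size of the bin containing the point. A split does not increase $s$ for any point, so
\begin{equation}\label{eq:mono}
q_{\dd'}(t)\le q_{\dd}(t)\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{lem:split}
There is an absolute constant $c>0$ such that if $\eps=q_{\dd}(\Delta)\le c$ and $P(\dd')>0$, then
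\[
\frac{P(\dd)}{P(\dd')}=\exp\big(F(\dd)-F(\dd')+O(\eps^2)\big).
\]
\end{lemma}

\begin{proof}
In this proof $w$ ranges over the vertices other than $v$ and $x$. Put
\[
p_w=\frac{kd_w}{M+kd_w},\qquad\sigma=\frac1M\sum_w d_wp_w.
\]
Then $\sigma\le\eps$, since $p_w\le\min\{1,\Delta d_w/M\}$. Also, all degrees are at most $\eps M$ by~\eqref{eq:basic}. We show that $\log(P(\dd)/P(\dd'))$ and $F(\dd)-F(\dd')$ are both $-\sigma+O(\eps^2)$.

A pairing that is simple for $\dd$ is also simple for $\dd'$. Conversely, take a pairing that is simple for $\dd'$ and merge $x$ back into $v$. The result fails to be simple exactly when the unique neighbour of $x$ is $v$ or is adjacent to $v$. So if $G$ is a uniformly random simple graph with degree sequence $\dd'$, then
\begin{equation}\label{eq:ratio}
\frac{P(\dd)}{P(\dd')}=1-\theta,\qquad\text{where }\ \theta=\pr(vx\in G)+\sum_w\pr(vw,wx\in G).
\end{equation}
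Take $c\le1/110$. By~\eqref{eq:mono}, Lemma~\ref{lem:edge} applies to $\dd'$ with this value of $\eps$. It gives
\begin{align*}
\pr(vw\in G)&=(1+O(\eps))\,p_w,\\
\pr(vx\in G)&=(1+O(\eps))\,k/M,\\
\pr(wx\in G\mid vw\in G)&=(1+O(\eps))\,(d_w-1)/M.
\end{align*}
Since $v$ has degree $k$ in $G$, we also have $k=\pr(vx\in G)+\sum_w\pr(vw\in G)$. Hence
\begin{align*}
\theta&=\frac{1+O(\eps)}{M}\Big(k+\sum_w(d_w-1)\pr(vw\in G)\Big)\\
&=\frac{1+O(\eps)}{M}\Big(\pr(vx\in G)+\sum_w d_w\pr(vw\in G)\Big)\\
&=O(k/M^2)+(1+O(\eps))\sigma=\sigma+O(\eps^2).
\end{align*}
If $c$ is small enough, then $\theta\le1/2$ and $\log(1-\theta)=-\sigma+O(\eps^2)$.

It remains to consider $F$. The split reduces $M_2$ by $2k$, so
\begin{align*}
F(\dd)-F(\dd')
&=\frac kM-\log\Big(1+\frac kM\Big)+\sum_w\log\frac{1+(k+1)d_w/M}{(1+kd_w/M)(1+d_w/M)}\\
&=O(\eps^2)+\sum_w\log\Big(1-\frac{d_wp_w}{M+d_w}\Big)\\
&=O(\eps^2)-(1+O(\eps))\sigma=-\sigma+O(\eps^2).\qedhere
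\end{align*}
\end{proof}

\subsection{Completing the proof}

Let $c$ be as in Lemma~\ref{lem:split}, and suppose that $q_{\dd}(\Delta)\le c$. Starting from $\dd$, repeatedly split a vertex whose current degree is largest, until the sequence ${\bf1}$ of $M$ ones is reached. Clearly $P({\bf1})=1$, and
\[
F({\bf1})=-\frac M2+\frac34+\binom M2\Big(\frac1M-\frac1{2M^2}+O(M^{-3})\Big)=O(M^{-1}).
\]
Only the original vertices are ever split, and vertex $v$ is split $d_v-1$ times. On each of these occasions the current maximum degree is at most $d_v$. So by~\eqref{eq:mono} the value of $\eps$ in Lemma~\ref{lem:split} is at most $q_{\dd}(d_v)\le c$.

Apply that lemma to the splits in reverse order, beginning at ${\bf1}$. It shows inductively that $P$ is positive for every sequence in the chain, and multiplying the ratios gives
\[
\log P(\dd)=F(\dd)-F({\bf1})+O\Big(\sum_v(d_v-1)\,q_{\dd}(d_v)^2\Big)=F(\dd)+O(M^{-1}+\zeta).
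\]
As $M^{-1}\le\zeta$ by~\eqref{eq:basic}, Theorem~\ref{thm:general} follows.\qed

\section{Bounds on the error}\label{sec:error}

\begin{proof}[\bf Proof of Lemma~\ref{lem:compare}]
We have $S_2=M_2+M$. Also $S_3=O(M_3+M)$, because $d^3\le\frac92[d]_3$ for $d\ge3$ and $d^3\le4d$ for $d\in\{1,2\}$.

Suppose first that $M_2\le M$. Then $[d_v]_2\le M$ for every $v$, so $U_1=M_3/M$. By~\eqref{eq:basic},
\[
\zeta\le4S_3/M^2=O\big((1+U_1)/M\big).
\]

Now suppose that $M_2>M$. Then $q(d_u)\le2d_uM_2/M^2$ by~\eqref{eq:basic}. Using this for one of the two factors $q(d_u)$ in $\zeta$, we get
\[
\zeta\le\frac{2M_2}{M^2}\sum_u d_u^2\,q(d_u)
=\frac{2M_2}{M^2}\sum_{u,v}\min\Big\{\frac{d_u^3d_v^2}{M^2},\frac{d_u^2d_v}{M}\Big\}.
\]
In the last sum, the terms with $u\ne v$, $d_u\ge3$ and $d_v\ge2$ total at most $9U_4$. By the second entry of the minimum, those with $u=v$ total at most $S_3/M$. By the first entry, those with $d_v=1$ total at most $nS_3/M^2\le S_3/M$, and those with $d_u\le2$ total at most $4S_2/M\le4S_3/M$. Thus
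\[
\zeta\le\frac{2M_2}{M^2}\Big(9U_4+\frac{6S_3}{M}\Big)
=O\Big(\frac{U_4M_2}{M^2}+\frac{M_2M_3}{M^3}+\frac{M_2}{M^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:GW}]
By Lemma~\ref{lem:compare}, $\zeta=O(\xi+M^{-1})=o(1)$, so Theorem~\ref{thm:general} applies. By~\eqref{eq:basic}, $M_3/M^2\le\zeta$. Hence
\[
P(\dd)=\big(1+O(\xi+M^{-1})\big)\exp\Big(F(\dd)-\frac{M_3}{3M^2}\Big),
\]
and the theorem follows from~\eqref{eq:gP}.
\end{proof}

\section{Applications}\label{sec:applications}

By Theorem~\ref{thm:general}, each special case needs only a bound on $\zeta$.

\medskip\noindent{\bf A condition on the second moment: proof of Theorem~\ref{thm:M2}}
\smallskip

We have $S_2=M_2+M=o(M^{8/7})$ and $S_3\le\Delta S_2\le S_2^{3/2}$. So by~\eqref{eq:basic}, $\zeta\le S_2^2S_3/M^4\le S_2^{7/2}/M^4=o(1)$.\qed

\medskip\noindent{\bf Power-law tails: proof of Theorem~\ref{thm:power}}
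\smallskip

Here the implicit constants may depend on $C$ and $\gamma$. Since $2<\gamma<3$, grouping the degrees between consecutive powers of 2 shows that, for $s\ge1$,
\[
\sum_{w:\,d_w>s}d_w=O(ns^{2-\gamma}),\qquad\sum_{w:\,d_w\le s}d_w^2=O(ns^{3-\gamma}).
\]
Taking $s=M/t$ and using $M\ge n$, we find
\[
q(t)=\frac1M\sum_{w:\,d_w>s}d_w+\frac1{Ms}\sum_{w:\,d_w\le s}d_w^2=O\big((t/n)^{\gamma-2}\big).
\]
By hypothesis the $i$th largest degree is at most $(Cn/i)^{1/(\gamma-1)}$. As $(2\gamma-3)/(\gamma-1)>1$, it follows that
\[
\zeta=O\Big(n^{4-2\gamma}\sum_v d_v^{2\gamma-3}\Big)
=O\big(n^{4-2\gamma+(2\gamma-3)/(\gamma-1)}\big)=O(n^{-\beta}),
\]
as required.\qed

\end{document}
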